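\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{defni}{Definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}[defn]{Remark}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\mon}{\mathfrak C}

\title{On abelian subgroups of weakly small groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a group weakly small if only countably many complete $1$-types
exist over any one of its finite subsets. Milliet proved that such a
group, when infinite, contains an infinite abelian subgroup. His proof
depends on the Feit--Thompson theorem. We give a short self-contained
proof in which the deepest fact used about finite groups is Sylow's
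theorem. It needs no rank, degree or local stabiliser. The new point is
that algebraic closure is symmetric on the non-trivial elements of a
locally finite group with finite centralisers.
\end{abstract}

\maketitle

Reineke showed that minimal groups are abelian \cite{Rei}. Infinite
abelian subgroups were then found in all infinite groups which are
omega-stable \cite[Cherlin]{Che}, superstable
\cite[Berline and Lascar]{BL}, small and stable \cite[Wagner]{Wag},
$d$-minimal or of finite Cantor rank \cite[Poizat]{Poi1,Poi2}. Milliet
reached the same conclusion for weakly small groups
\cite[Theorem~3.6]{Mil}, crediting Poizat with the passage from small to
weakly small.

The proof in \cite{Mil}, which is the only one we know of, begins with
estimates for the Cantor rank and degree, and with local almost
stabilisers. It treats groups whose proper centralisers have bounded
order, and then reduces the general case to that one. The reduction uses
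the theorem of Hall, Kulatilaka and Kargapolov that every infinite
locally finite group contains an infinite abelian subgroup
\cite{HK,Kar}, and so rests on the solvability of groups of odd order
\cite[Feit and Thompson]{FT}. These results are avoided in \cite{Mil}
when the group is $\aleph_0$-saturated.

We shall prove the full theorem without them. One lemma on types takes
the place of the rank calculus. Together with a symmetry argument of
Poizat, it shows that a weakly small group with finite centralisers is
locally finite. An elementary count then shows that such a group is
algebraic over a single element. The same lemma now bounds the orders of
the centralisers, and Sylow's theorem makes the group finite.

\begin{defni}\emph{(Belegradek)}
A structure $M$ is \emph{weakly small} if the space $S_1(A)$ of complete
$1$-types over $A$ is countable whenever $A$ is a finite subset of $M$.
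\end{defni}

If $G$ is a weakly small group, possibly with extra structure, and
$Z\trianglelefteq H$ are definable subgroups, then the pure group $H/Z$
is weakly small. Indeed, the $1$-types over a finite subset of $H/Z$
pull back to pairwise contradictory consistent partial $1$-types over
one finite subset of $G$.

\begin{defni}
A group $G$ \emph{has finite centralisers} if the centraliser $C(a)$ is
finite for every $a\neq1$ in $G$.
\end{defni}

We write $a^x$ for $x^{-1}ax$. Types are realised in a monster model
$\mon$ extending the structure under consideration. Only parameter sets
taken from the original structure are assumed to carry countably many
types.

\section{Interalgebraic types}

Two elements $x,y$ of $\mon$ are \emph{interalgebraic over $A$} if
$\acl(A,x)=\acl(A,y)$. If $y\in\acl(A,x)$, then $(x,y)$ satisfies a
formula $\varphi(u,v)$ over $A$ such that $\varphi(c,\mon)$ is finite
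for \emph{every} $c$, since a bound on the number of solutions can be
written into the formula. If $x$ and $y$ are interalgebraic, a
conjunction of two such formulae makes every $\varphi(\mon,c)$ finite as
well.

\begin{defn}
A subset $F$ of $S_1(A)$ is \emph{full} if $\tp(x/A)\in F$ implies
$\tp(y/A)\in F$ whenever $x$ and $y$ are interalgebraic over $A$.
\end{defn}

\begin{lem}\label{full}
Let $A$ be a finite subset of an infinite weakly small structure. There
is a finite, non-empty, full set of non-algebraic $1$-types over $A$.
\end{lem}

\begin{proof}
The non-algebraic types form a non-empty closed full set. By compactness
and Zorn's lemma, it contains a minimal non-empty closed full set $F$.
Being countable, compact and Hausdorff, $F$ has an isolated point. It is
enough to show that the isolated points of $F$ form a full set. Their
complement in $F$ is then closed and full, hence empty by minimality, so
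that $F$ is compact and discrete.

Let $\theta(u)$ isolate $\tp(x/A)$ in $F$, and let $y$ be interalgebraic
with $x$ over $A$ by a formula $\varphi$ as above. Then $y$ satisfies
$$\psi(v):=\exists u\,\big(\theta(u)\wedge\varphi(u,v)\big).$$
Suppose that $y'$ has its type in $F$ and satisfies $\psi$, with witness
$x'$. As $x'$ is interalgebraic with $y'$, its type lies in $F$, and
equals $\tp(x/A)$ because it contains $\theta$. An automorphism fixing
$A$ and sending $x'$ to $x$ sends $y'$ into the finite set
$\varphi(x,\mon)$. So only finitely many types of $F$ contain $\psi$,
and $\tp(y/A)$ is isolated in $F$.
\end{proof}

\begin{rmq}
The set $F$ plays the part of the types of maximal Cantor rank. Its
fullness corresponds to the invariance of that rank under maps with
bounded fibres and under adding algebraic parameters; see
\cite[Lemme~1]{Poi2} and \cite[Lemmas~1.1 and~1.6]{Mil}.
\end{rmq}

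\section{General facts about groups with finite centralisers}

In this section, $G$ is a group with finite centralisers, taken in the
pure language of groups. Conjugations are thus automorphisms of the
structure. We do not assume $G$ to be weakly small.

\begin{lem}\label{conj}
Let $a\neq1$ be in $G$ and $x$ in $\mon$. Then $x\in\acl(a,a^x)$. In
particular, if $a\in\acl(A)$, then $x$ and $a^x$ are interalgebraic over
$A$.
\end{lem}

\begin{proof}
Being finite, $C(a)$ is the same in $G$ and in $\mon$. The solutions $u$
of $a^u=a^x$ form the finite set $C(a)x$.
\end{proof}

\begin{lem}\label{sym}
Assume that $G$ is locally finite, and let $a,b$ be non-trivial elements
of $G$. If $b\in\acl(a)$, then $a\in\acl(b)$.
\end{lem}

\begin{proof}
Put $n=|C(a)|$. The elements whose centraliser has order $n$ fall into
at most $n$ conjugacy classes. Otherwise, $n+1$ pairwise non-conjugate
ones would generate a finite group $H$ containing $n+1$ disjoint classes
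of size at least $|H|/n$.

Choose a formula $\varphi(u,v)$ without parameters which holds of
$(a,b)$, implies $|C(u)|=n$, and has finitely many solutions $v$ for
each $u$. The group $G$ acts by simultaneous conjugation on the
solutions of $\varphi$ in $G^2$. There are finitely many orbits, since
there are finitely many choices for $u$ up to conjugacy, and then
finitely many for $v$. Two pairs $(u,b)$ and $(u',b)$ in the same orbit
are conjugate under the finite group $C(b)$. So $\varphi(G,b)$ is a
finite set containing $a$.
\end{proof}

The count in the next proof is the classical one showing that a finite
minimal non-abelian group is not simple \cite[Miller and Moreno]{MM}. We
apply it to algebraic closures instead of maximal subgroups.

\begin{prop}\label{one}
If $G$ is locally finite, then $G=\acl(a)$ for every $a\neq1$ in $G$.
\end{prop}

\begin{proof}
Let $H$ be any finite subgroup containing $a$. For $h\neq1$ in $H$,
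consider the subgroup $M_h=H\cap\acl(h)$. These subgroups cover $H$ and
are permuted by conjugation in $H$. By Lemma~\ref{sym}, we have
$M_k=M_h$ for every $k\neq1$ in $M_h$, so distinct ones intersect
trivially. If $g\in H$ normalises $M_h$, then
$g\in\acl(h,h^g)=\acl(h)$ by Lemma~\ref{conj}. Thus $M_h$ is its own
normaliser in $H$, and the number of non-trivial elements covered by its
conjugates is
$$[H:M_h]\,(|M_h|-1)=|H|-[H:M_h]\geq|H|/2.$$
As $H$ has only $|H|-1$ non-trivial elements, the subgroups $M_h$ are
all conjugate. It follows that $|H|-[H:M_a]=|H|-1$, so
$H=M_a\subseteq\acl(a)$. Finally, $G$ is the union of such subgroups
$H$.
\end{proof}

\section{Abelian subgroups of weakly small groups}

\begin{prop}\label{fin}
A weakly small group with finite centralisers is finite.
\end{prop}

\begin{proof}
Let $G$ be an infinite counter-example, which we may take to be a pure
group. It is periodic, as every element lies in its own centraliser.

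\smallskip
\textit{(1) The group $G$ is locally finite.}

Suppose that a finite set $A$ generates an infinite subgroup $\Gamma$.
If $G$ has an involution, add one to $A$. Let $F\subseteq S_1(A)$ be
given by Lemma~\ref{full}. Left translations by elements of $\Gamma$ are
$A$-definable bijections, so $\Gamma$ acts on the finite set $F$, and
some $a\neq1$ in $\Gamma$ acts trivially.

Let $b\neq1$ be in $\Gamma$, and let $x$ have its type in $F$. By
Lemma~\ref{conj}, the type of $b^x$ is in $F$, hence is also the type of
$ab^x$. Since the conjugacy class of $b$ is $A$-definable,
\begin{equation}\tag{$*$}
ab^x\text{ is conjugate to }b\text{ in }\mon.
\end{equation}

If $b$ is an involution, then so are $y=b^x$ and $ay$, whence
$a^y=a^{-1}$. By Lemma~\ref{conj}, $y$ is algebraic over $A$, although
its type is in $F$. By the choice of $A$, the group $G$ therefore has no
involution, and all its elements have odd order.

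Now apply $(*)$ with $b=a^{-1}$, both to $x$ and to $x^{-1}$, whose type
is also in $F$. The elements $c=ax^{-1}a^{-1}x$ and $d=axa^{-1}x^{-1}$
are both conjugate to $a^{-1}$. But $c^{-1}=d^x$, so $a$ is conjugate to
$a^{-1}$ in $\mon$, and hence in $G$. Let $g\in G$ satisfy $a^g=a^{-1}$.
Its order $m$ is odd, so $a=a^{g^m}=a^{-1}$. This makes $a$ an
involution, a contradiction.

\smallskip
\textit{(2) The centralisers of non-trivial elements have bounded
order.}

By (1) and Proposition~\ref{one}, we have $G=\acl(e)$ for some $e$ in
$G$. Take $F\subseteq S_1(e)$ from Lemma~\ref{full}, and $x$ with its
type in $F$. For every $b\neq1$ in $G$, Lemma~\ref{conj} puts
$\tp(b^x/e)$ in $F$. This type determines the order of the centraliser
of $b^x$ in $\mon$, which is $|C(b)|$. As $F$ is finite, these orders
are bounded by some natural number $n$.

\smallskip
\textit{(3) The group $G$ is finite.}

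A non-trivial finite $p$-subgroup of $G$ has a non-trivial centre, so
its order is at most $n$. By Sylow's theorem, the order of every finite
subgroup of $G$ divides $n!$. By (1), $G$ has at most $n!$ elements, a
contradiction.
\end{proof}

\begin{thm}[Milliet \cite{Mil}]
Every infinite weakly small group contains an infinite abelian subgroup.
\end{thm}

\begin{proof}
Let $G$ be infinite and weakly small, with all its abelian subgroups
finite. There is no infinite strictly ascending chain of abelian
subgroups, as its union would be infinite and abelian. So among the
abelian subgroups with infinite centraliser, of which $\{1\}$ is one,
there is a maximal one, $Z$ say. It is finite, and central in the
infinite definable group $H=C_G(Z)$.

Let $h$ be in $H\setminus Z$. By maximality of $Z$, the group
$C_H(h)=C_G(\langle Z,h\rangle)$ is finite. An element $g$ of $H$
commutes with $h$ modulo $Z$ only if $h^g\in hZ$, which leaves at most
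$|Z|\cdot|C_H(h)|$ choices for $g$. Thus $H/Z$ is an infinite weakly
small group with finite centralisers, contradicting
Proposition~\ref{fin}.
\end{proof}

\begin{rmq}
Several ideas above come from earlier proofs. The action on finitely many
types underlies \cite[Proposition~2.5]{Mil}. The comparison of $x$ with
$x^{-1}$ is Poizat's symmetry argument \cite{Poi1}, needed here for the
single pair $a,a^{-1}$. The parity argument following it goes back to
Reineke \cite{Rei}. Step (3) occurs in the proof of
\cite[Proposition~3.3]{Mil}, and the reduction to finite centralisers is
standard. To our knowledge, the use of Lemma~\ref{sym} and
Proposition~\ref{one} is new. They supply the uniform bound on
centralisers which saturation supplies in \cite[Theorem~3.4]{Mil}.
\end{rmq}

\begin{rmq}
A reader who grants the Hall--Kulatilaka--Kargapolov theorem, as
\cite{Mil} does, needs only Lemmas~\ref{full} and~\ref{conj} and
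step~(1) to obtain Proposition~\ref{fin}. We have not reproved that
theorem, since step~(2) uses weak smallness.
\end{rmq}

\end{document}
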